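# On the Accuracy of the Quasiclassical Operator Approach and Its Extension to the Next Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a trajectory formula for bremsstrahlung from high-energy electrons scattered by screened Coulomb centres, when the target and the external field vary across the beam on a scale $R$. Its error is proved to be $O(\lambda^2\sqrt{\ln(1/\lambda)})$, where $\lambda=1/(mR)$, uniformly in the recoil and without expansion in $Z\alpha$ or in the number of collisions. The error of the Baier–Katkov formula is proved to be $O(\lambda)$, and this order is attained. The missing term is calculated for scattering on one atom and for a slowly varying field.

---

**1.** Answering a comment by Zakharov [2], Baier and Katkov [1] derived the probability of bremsstrahlung in a screened Coulomb field by their quasiclassical operator (QO) method [3]. Their final prescription, Eqs. (27)–(30) of [1] (see also [4]), has two steps. One calculates the radiation, with recoil, on the trajectory of a non-radiating electron. One then averages with a kinetic equation containing the external force and the eikonal cross section.

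At high energy this prescription is exact if the force and the density do not depend on the transverse coordinates [4, 6]. In other fields it is known as a leading approximation [7]. To our knowledge, neither an error bound nor a trajectory formula of the next order has been given.

Both are obtained here. The result is stated in Sec. 2 and proved in Secs. 3–6. The new term is evaluated in Secs. 7 and 8, after which we compare with earlier work.

**2.** We put $\hbar=c=1$ and use the distance $t$ along the beam as the time. Bold vectors are transverse, and $\nabla$ acts on the coordinate $\boldsymbol\varrho$. An electron of energy $\varepsilon$ emits a photon $(\omega,\mathbf k)$, and $\varepsilon'=\varepsilon-\omega$. Let

$$\nu=\frac1{\varepsilon'}-\frac1\varepsilon,\qquad \mathbf P=\mathbf p-\frac{\varepsilon}{\omega}\mathbf k,\qquad f=\frac\nu2\,(m^2+\mathbf P^2),\qquad A=\frac\Gamma f, \tag{1}$$

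where $\Gamma$ is any one of $m,P_1,P_2$. At high energy and small angles, the amplitude $\psi$ without a photon and the one-photon amplitude $e^{-i\mathbf k\boldsymbol\varrho}\psi_1$ obey [5, 6]

$$i\partial_t\psi=H\psi,\qquad i\partial_t\psi_1=(H+f)\psi_1+\Gamma\psi,\qquad H=\frac{\mathbf p^2+m^2}{2\varepsilon}+V(\boldsymbol\varrho,t). \tag{2}$$

Here $H+f$ is identically $[(\mathbf p-\mathbf k)^2+m^2]/2\varepsilon'+\mathbf k^2/2\omega+V$.

The field and the target occupy $0<t<T$. The incident electron carries its proper field, $\psi_1=-A\psi$, and the real photon is described by $\psi_1+A\psi$. For unpolarized particles

$$dw=\frac{\alpha\,d^3k}{8\pi^2\omega\,\varepsilon^2\varepsilon'^2}\Big[\omega^2N(m)+(\varepsilon^2+\varepsilon'^2)\big(N(P_1)+N(P_2)\big)\Big], \tag{3}$$

where $N(\Gamma)$ is $\|\psi_1+A\psi\|^2$ at $t=T$, averaged over the target.

The atoms are placed independently with density $n(\boldsymbol\varrho,t)$. As in [1], screening is complete, so an atom at $\boldsymbol\varrho_0$ instantly multiplies both amplitudes by $e^{i\chi(\boldsymbol\varrho-\boldsymbol\varrho_0)}$. The eikonal amplitude is

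$$h(\mathbf q)=\int\frac{d^2\varrho}{2\pi}\,e^{-i\mathbf q\boldsymbol\varrho}J(\boldsymbol\varrho),\qquad J=e^{i\chi}-1,\qquad d\sigma=|h|^2d^2q .$$

We need the estimate

$$|\partial^\beta h|\le C\langle q\rangle^{-2}\quad(|\beta|\le2),\qquad \langle q\rangle=(1+q^2)^{1/2}. \tag{4}$$

For a screened point nucleus, $\chi=2Z\alpha K_0(\varrho/a_s)$, it holds at any $Z\alpha$. Indeed, $|\partial^jJ|\le C_j\varrho^{-j}e^{-\varrho/2a_s}$. The region $\varrho\lesssim1/q$ gives $O(q^{-2})$, and so does the remaining region after three integrations by parts. The same argument applies to $\varrho^\beta J$.

Equations (2) are invariant under a common dilation of $t,\varepsilon,\omega,1/V,1/n$. The terms omitted from them vanish under this dilation as $\gamma\to\infty$. Below, "exact" refers to this limit, which is also that of the trajectory formula of [1]. In estimates we choose $m=T=1$, put $\mathbf y=\lambda\boldsymbol\varrho$, and assume the following.

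(i) The force $\mathbf F=-\nabla V$ and the density $n$ are smooth functions of $\mathbf y$, either periodic on a common lattice or rapidly decreasing. The bounds on their derivatives are uniform in $t$ and $\lambda$.

(ii) The initial Wigner function $W_{\rm in}(\mathbf y,\mathbf p)$ is a fixed smooth, rapidly decreasing function with unit integral.

(iii) The parameter $\nu$ stays in a compact subinterval of $(0,\infty)$, while $\varepsilon|\mathbf k|/\omega$ and $\lambda/\varepsilon$ are bounded.

Thus the recoil $\omega/\varepsilon'=\nu\varepsilon$ ranges from $O(\lambda)$ to infinity. In the periodic case we sum the Wigner functions over lattice translations and integrate over one cell. From now on $V$ includes the mean potential of the atoms, $-\int n(\boldsymbol\varrho_0,t)\sin\chi(\boldsymbol\varrho-\boldsymbol\varrho_0)\,d^2\varrho_0$, whose force is $O(\lambda)$.

For $\theta=0,1$ consider the kinetic equations

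$$\begin{aligned}
\partial_tW_\theta&=G_\theta W_\theta,\qquad G_\theta=-\frac{\mathbf p}{\varepsilon}\nabla-\mathbf F\nabla_p+L_\theta,\\
\partial_tY_\theta&=\Big(G_\theta-\frac{\theta\nu}2\mathbf P\nabla-if\Big)Y_\theta-i\Big(\Gamma-\frac{i\theta}2\nabla_p\Gamma\cdot\nabla\Big)W_\theta ,
\end{aligned} \tag{5}$$

$$L_\theta u=\int d^2q\;w_\theta\,[u(\mathbf p-\mathbf q)-u(\mathbf p)],\qquad w_\theta=n|h|^2+\theta\,\nabla n\cdot{\rm Im}(h^*\nabla_qh). \tag{6}$$

The initial data are $W_{\rm in}$ and $-A(\mathbf p-\tfrac{i\theta}2\nabla)W_{\rm in}$, where a function of $\nabla$ is a Fourier multiplier. With $(u,v)=\int uv\,d^2y\,d^2p$, define

$$N_\theta=\int_0^Tdt\,\big[2{\rm Re}\,(B_\theta A,Y_\theta)+(B_\theta A^2,W_\theta)\big],\qquad B_\theta=\mathbf F\nabla_p+L_\theta^{\rm T}. \tag{7}$$

We show below that $N_0$ is the result of [1] and that, for $0<\lambda\le1/2$,

$$\boxed{\;|N-N_0|\le C\lambda,\qquad |N-N_1|\le C\lambda^2\sqrt{\ln(1/\lambda)}\;} \tag{8}$$

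The constant depends only on the atom and on the data in (i)–(iii). In particular it does not depend on the recoil. The logarithm is absent if $n=0$, or if the exponent in (4) is below $-2$, as for a nucleus of finite size.

**3.** We first obtain exact equations. Let $W$ and $Y$ be the Wigner transforms of the averaged operators $|\psi\rangle\langle\psi|$ and $|\psi_1\rangle\langle\psi|$. The transform of a kernel $u(\boldsymbol\varrho_+,\boldsymbol\varrho_-)$, with $\boldsymbol\varrho_\pm=\boldsymbol\varrho\pm\mathbf s/2$, is $\int e^{-i\mathbf{ps}}u\,d^2s/(2\pi)^2$.

Left multiplication by a function of momentum replaces its argument by $\mathbf p-\frac i2\nabla$. We mark this replacement by a hat.

The potential acts on a kernel through the factor $M=-i[V(\boldsymbol\varrho_+)-V(\boldsymbol\varrho_-)]$. The atoms in a layer $dt$ give the factor $dt\int n\,(e^{i\chi_+-i\chi_-}-1)\,d^2\varrho_0$, where $\chi_\pm=\chi(\boldsymbol\varrho_\pm-\boldsymbol\varrho_0)$. Since $J=-|J|^2/2+i\sin\chi$, this factor consists of the mean potential, already included in $V$, and

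$$L=\int d^2\varrho_0\;n\,\Big[J_+J_-^*-\tfrac12|J_+|^2-\tfrac12|J_-|^2\Big],\qquad {\rm Re}\,L=-\tfrac12\int d^2\varrho_0\;n\,|J_+-J_-|^2\le0 . \tag{9}$$

Write $n=\sum n_ge^{i\mathbf g\boldsymbol\varrho}$, with an integral in place of the sum in the decreasing case. In the Wigner representation

$$Lu=\sum_g n_ge^{i\mathbf g\boldsymbol\varrho}\int d^2q\;h\big(\mathbf q+\tfrac{\mathbf g}2\big)h^*\big(\mathbf q-\tfrac{\mathbf g}2\big)\Big[u(\mathbf p-\mathbf q)-\tfrac12u\big(\mathbf p-\tfrac{\mathbf g}2\big)-\tfrac12u\big(\mathbf p+\tfrac{\mathbf g}2\big)\Big]. \tag{10}$$

Equations (2) now give

$$\partial_tW=GW,\qquad \partial_tY=(G-i\hat f)Y-i\hat\Gamma W,\qquad G=-\frac{\mathbf p}\varepsilon\nabla+M+L, \tag{11}$$

with $Y(0)=-\hat AW_{\rm in}$ and

$$\hat f=f-\frac{i\nu}2\mathbf P\nabla-\frac\nu8\nabla^2,\qquad\hat\Gamma=\Gamma-\frac i2\nabla_p\Gamma\cdot\nabla .$$

Without the field and the atoms, $\psi_1+A\psi$ evolves with the Hermitian operator $H+f$, and its norm is constant. The field and the atoms act on $\psi$ and $\psi_1$ by one and the same unitary operator. In the expression

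$$\|\psi_1+A\psi\|^2=\|\psi_1\|^2+2{\rm Re}\langle\psi|A|\psi_1\rangle+\langle\psi|A^2|\psi\rangle$$

they therefore change only the last two terms. Hence

$$N=\int_0^Tdt\,\big[2{\rm Re}\,(BA,Y)+(BA^2,W)\big],\qquad B=(M+L)^{\rm T}. \tag{12}$$

If $\mathbf F$ and $n$ do not depend on $\boldsymbol\varrho$, the systems (5) and (11) coincide after integration over $\mathbf y$. Then $N=N_0=N_1$, which is the known exact case.

**4.** We now express (7) through trajectories. The function $X_\theta=Y_\theta+AW_\theta$ satisfies

$$\partial_tX_\theta=\Big(G_\theta-\frac{\theta\nu}2\mathbf P\nabla-if\Big)X_\theta+\Big(\mathbf F\nabla_pA+[A,L_\theta]-\frac\theta2f\,\nabla_pA\cdot\nabla\Big)W_\theta , \tag{13}$$

where we used $f\nabla_pA=\nabla_p\Gamma-\nu\mathbf PA$.

At $\theta=0$, $W_0$ is the distribution of classical trajectories with force $\mathbf F$ and kicks at the rate $n\,d\sigma$. By (13), $X_0$ is the same distribution weighted by

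$$a(t)=\int_0^tdA(\mathbf p(t'))\,\exp\Big(-i\int_{t'}^tf\,dt''\Big).$$

The drift and the kicks give

$$\frac{d}{dt}\langle|a|^2\rangle=2{\rm Re}\,(B_0A,X_0)+(B_0A^2-2AB_0A,W_0).$$

This is the integrand of (7). An integration by parts then yields

$$N_0=\langle|a(T)|^2\rangle=\Big\langle\Big|\int_{-\infty}^\infty\Gamma\,e^{i\int^tf}dt\Big|^2\Big\rangle , \tag{14}$$

which is the prescription of [1]. For a single kick it gives $[A(\mathbf p+\mathbf q)-A(\mathbf p)]^2$, the factorized result (2), (26) of that paper.

For either value of $\theta$, Eqs. (5) and the relation $fA=\Gamma$ turn (7) into

$$N_\theta=2{\rm Re}\int_0^T i\,(\Gamma,Y_\theta)\,dt+\big[2{\rm Re}(A,Y_\theta)+(A^2,W_\theta)\big]_0^T .$$

The end terms and the initial value of $Y_\theta$ describe the free flight outside the target. The source in (5) contributes

$$2{\rm Re}\!\!\int\limits_{0<t_1<t_2<T}\!\!dt_1dt_2\int d^2y\,d^2p\,\Big\langle\Gamma(\mathbf p(t_2))\,e^{-i\int_{t_1}^{t_2}f}\Big\rangle\Big(\Gamma-\frac{i\theta}2\nabla_p\Gamma\cdot\nabla\Big)W_\theta(\mathbf y,\mathbf p,t_1). \tag{15}$$

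The average is over trajectories leaving $(\mathbf y,\mathbf p)$ at $t_1$. So $N_1$ has the same structure as the QO formula, with three changes.

* Between $t_1$ and $t_2$ the particle moves with the *mean of the initial and final electron velocities*,
$$\bar{\mathbf v}=\frac{\mathbf p}\varepsilon+\frac\nu2\mathbf P=\frac12\Big(\frac{\mathbf p}\varepsilon+\frac{\mathbf p-\mathbf k}{\varepsilon'}\Big).$$
* The first vertex acquires a gradient term.
* The collision rate is $w_1=|h|^2(n-\mathbf c\nabla n)$, where $\mathbf c(\mathbf q)=-\nabla_q\arg h$. To first order, the density is taken at the point $\boldsymbol\varrho-\mathbf c(\mathbf q)$.

Positivity of $w_1$ is not needed in the proof.

**5.** The proof of (8) requires three derivatives of the solutions of (5). The Coulomb tail $|h|^2\sim q^{-4}$ just fails to allow a uniform bound on them, and this is the origin of the logarithm.

Let $\|u\|$ be the $L^2$ norm in $(\mathbf y,\mathbf p)$, and put

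$$\|u\|_k=\sum_{j+|\beta|\le k}\|\langle p\rangle^j\partial^\beta u\|,\qquad\partial=(\partial_y,\partial_p).$$

For $Q\ge2$, let $L^>$ be the gain term of (6) restricted to $|\mathbf q|>Q$, and let $L^<=L_\theta-L^>$. Then

$$\begin{gathered}
\|L_\theta u\|_2+\|L^<u\|_2\le C\|u\|_2,\qquad \|L^>u\|_2\le\frac CQ\|u\|_2,\\
\|L^<u\|_3\le C\|u\|_3+C\sqrt{\ln Q}\,\|u\|_2 .
\end{gathered} \tag{16}$$

To verify this, note that $w_\theta$ and its $y$-derivatives are bounded by $C\langle q\rangle^{-4}$, and use $\langle p\rangle^j\le C\langle p-q\rangle^j+C\langle q\rangle^j$.

The first term gives a convolution with an integrable kernel. So does the second for $j\le1$. For $j=2,3$ we use instead $\|K*u\|_{L^2_p}\le\|K\|_{L^2}\|u\|_{L^1_p}$ and $\|u\|_{L^1_p}\le C\|\langle p\rangle^2u\|_{L^2_p}$. The $L^2$ norm of $\langle q\rangle^{-2}$ over $q>Q$ is $O(1/Q)$, and that of $\langle q\rangle^{-1}$ over $q<Q$ is $O(\sqrt{\ln Q})$. This gives (16).

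Call $u$ *regular* if, for every $Q\ge2$ and uniformly in $t$ and the parameters,

$$u=u'+u'',\qquad\|u'\|_3\le C\sqrt{\ln Q},\qquad\|u''\|_2\le C/Q . \tag{17}$$

Taking $Q=2$ shows that $\|u\|_2\le C$. Hence also $\|u'\|_2\le C$ for every $Q$.

Regularity is preserved under multiplication by a bounded function with bounded derivatives. It is also preserved by $L_\theta$ and $\partial_yL_\theta$. This follows from (16) and the splitting $L_\theta u=L^<u'+(L^>u'+L_\theta u'')$.

Consider now, for a possibly vector-valued $u$, the equation

$$\partial_tu+\mathcal Tu=L_\theta u+Eu+S,\qquad\mathcal T=\lambda\Big(\frac{\mathbf p}\varepsilon+\frac{\eta\theta\nu}2\mathbf P\Big)\partial_y+\mathbf F\partial_p+i\eta f,\qquad\eta=0,1. \tag{18}$$

Here $E$ is a bounded matrix with bounded derivatives, $S$ is regular, and the initial data are smooth and rapidly decreasing. We claim that $u$ is regular.

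The operator $\mathcal T$ is anti-Hermitian. In its commutator with $\langle p\rangle^j\partial^\beta$, one derivative is replaced by another, or a derivative is replaced by a factor $\partial_pf=O(\langle p\rangle)$, or the order is lowered. By (i) and (iii) the coefficients are bounded. Therefore the evolution generated by $\mathcal T$ is bounded in every norm $\|\cdot\|_k$.

Split $S=S'+S''$ as in (17). Let $u'$ solve (18) with $L^<$, $S'$ and the given initial data. Gronwall's inequality and (16) give first $\|u'\|_2\le C$, and then $\|u'\|_3\le C\sqrt{\ln Q}$. The difference $u''=u-u'$ solves (18) with zero initial data and source $S''+L^>u'$. Hence $\|u''\|_2\le C/Q$, which proves the claim.

We apply the claim three times.

1. The function $W_\theta$ solves (18) with $E=S=0$, so it is regular.
2. The pair $(\partial_yW_\theta,\partial_pW_\theta)$ solves (18) with $E$ built from $\partial_y\mathbf F$ and $\lambda/\varepsilon$, and with the source $(\partial_yL_\theta)W_\theta$. So it is regular.
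3. The functions $A$ and $f\nabla_pA$ are bounded together with their derivatives. The source in (13) is therefore regular, and so is $X_\theta$.

Consequently $Y_\theta=X_\theta-AW_\theta$ is regular.

**6.** We can now compare (5) with (11). In the $\mathbf s$ representation, $M+\mathbf F\nabla_p$ is multiplication by

$$i\mathbf s\int_{-1/2}^{1/2}[\mathbf F(\mathbf y+\lambda\xi\mathbf s)-\mathbf F(\mathbf y)]\,d\xi .$$

The term linear in $\xi$ integrates to zero, so the modulus is at most $C\min(\lambda s^2,\lambda^2s^3)$. For regular $u$, Plancherel's theorem and (17) with $Q=1/\lambda$ give

$$\|(M+\mathbf F\nabla_p)u\|\le C\lambda^2\|u'\|_3+C\lambda\|u''\|_2\le C\lambda^2\sqrt{\ln(1/\lambda)} . \tag{19}$$

By (4) and Taylor's formula,

$$\big|h(\mathbf q+\tfrac{\mathbf g}2)h^*(\mathbf q-\tfrac{\mathbf g}2)-|h|^2-i\mathbf g\,{\rm Im}(h^*\nabla_qh)\big|\le Cg^2\langle g\rangle^4\langle q\rangle^{-4}.$$

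The last two terms in the bracket of (10) differ from $-u(\mathbf p)$ by a second difference, and $\sum|n_g|g^2\langle g\rangle^4\le C\lambda^2$. Thus

$$\|(L-L_\theta)u\|\le C\lambda^{1+\theta}\|u\|_2 . \tag{20}$$

The same expansions apply to the transposed operators acting on $A$ and $A^2$. The derivatives of these functions lie in $L^2(d^2p)$. Moreover, $\|A(\cdot+\mathbf q)-A\|_{L^2_p}\le q\|\nabla_pA\|_{L^2_p}$, and $q\langle q\rangle^{-4}$ is integrable. Square integrability in $\mathbf y$ follows from (i). Therefore

$$\|BA^j\|\le C,\qquad\|(B-B_\theta)A^j\|\le C\lambda^{1+\theta},\qquad j=1,2. \tag{21}$$

The functions $W_\theta,Y_\theta$ satisfy the exact equations (11) with the additional sources

$$\begin{aligned}
R_W&=(G_\theta-G)W_\theta,\\
R_Y&=(G_\theta-G)Y_\theta+\frac{1-\theta}2\big(\nu\mathbf P\nabla Y_\theta+\nabla_p\Gamma\cdot\nabla W_\theta\big)-\frac{i\nu}8\nabla^2Y_\theta .
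\end{aligned}$$

Put $\delta_0=\lambda$ and $\delta_1=\lambda^2\sqrt{\ln(1/\lambda)}$. Since $\nabla=\lambda\partial_y$, Eqs. (19) and (20) give $\|R_W\|+\|R_Y\|\le C\delta_\theta$.

The vertex $\hat\Gamma$ is unbounded, so we estimate $D=W-W_\theta$ together with the combination $Z=Y-Y_\theta+\hat AD$. Because $\hat f\hat A=\hat\Gamma$, the vertex cancels:

$$\partial_tD=GD-R_W,\qquad\partial_tZ=(G-i\hat f)Z+[\hat A,M+L]D-R_Y-\hat AR_W . \tag{22}$$

The operators $\mathbf p\nabla$, $M$ and $i\hat f$ are anti-Hermitian, and $L$ is dissipative by (9). So both homogeneous evolutions are contractions in $L^2$.

The operators $\hat A$ and $L$ are bounded. The commutator $[\hat A,M]$ is left multiplication by $i[V,A]$. Since $\|[e^{i\mathbf g\boldsymbol\varrho},A]\|\le g\sup|\nabla_pA|$, its norm is at most $\sum|\mathbf F_g|\sup|\nabla_pA|\le C$, even though $V$ itself is of order $1/\lambda$.

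Initially $D=0$ and $\|Z\|\le C(1-\theta)\lambda$. Equations (22) then give

$$\|W-W_\theta\|+\|Y-Y_\theta\|\le C\delta_\theta .$$

Subtracting (7) from (12), and using (21) with the Cauchy–Schwarz inequality, we obtain (8).

If $n=0$ or the exponent in (4) is below $-2$, then $\langle q\rangle^3w_\theta$ is square integrable. No splitting in $Q$ is needed, and the logarithm disappears. The proof is complete.

**7.** Let us evaluate the term which the QO formula omits. For a thin target without external field, at first order in $n$, the only change is the replacement of $n$ by $n-\mathbf c\nabla n$ in the factorized formula. In the unscreened region $h\propto q^{-2+2iZ\alpha}$, so that

$$\mathbf c=-2Z\alpha\,\mathbf q/q^2 .$$

This is the classical impact parameter, although $Z\alpha$ need not be large.

Now take $n$ independent of $\boldsymbol\varrho$ and put $\delta N=\partial_\theta N_\theta|_{\theta=0}$. If $n=0$, or if all moments of $d\sigma$ are finite, the estimates of Sec. 5 hold for every $k$. Taylor's formula in $\theta$ then gives $N=N_0+\delta N+O(\lambda^2)$. Introduce

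$$b(t)=\int_t^TdA(\mathbf p(t'))\exp\Big(-i\int_t^{t'}f\,dt''\Big),$$

and let $\nabla b$ be its derivative under a displacement of the electron at time $t$, with later kicks held fixed.

By (13), $\partial_\theta X$ has the source $-\frac\nu2\mathbf P\nabla X_0-\frac12f\nabla_pA\cdot\nabla W_0$ and the initial value $\frac i2\nabla_pA\cdot\nabla W_{\rm in}$. Its contribution to (7) is found by pairing these with the mean of $b$. After integration by parts,

$$\delta N={\rm Re}\Big\langle\int_0^Tdt\,\big(\nu\mathbf P\,a+f\nabla_pA\big)\cdot\nabla b-i\,\nabla_pA\cdot\nabla b\big|_{t=0}\Big\rangle . \tag{23}$$

Consider one collision $\mathbf p_-\to\mathbf p_+=\mathbf p_-+\mathbf q$ at a point where $\mathbf F=0$. Let the matrix $K_{ij}=\partial_i\partial_jV$ be constant over the formation length and switched off slowly outside it. We work to first order in $K$ and count $t$ from the collision. The symbol $\Delta$ denotes the difference between the values at $\mathbf p_+$ and $\mathbf p_-$, and a prime on $A$ or $f$ denotes $\nabla_p$.

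A displacement $\boldsymbol\xi$ changes $\dot{\mathbf p}$ by $-K\boldsymbol\xi$. For $t>0$ we have

$$a=\Delta A\,e^{-if_+t},\qquad\nabla b=-\int_t^\infty dt'\,KA'_+e^{-if_+(t'-t)} .$$

For $t<0$ we have $a=0$ and

$$\nabla b=-\int_t^0dt'\,KA'_-e^{-if_-(t'-t)}+e^{if_-t}K\Big[\frac{it^2}2\Delta A\,f'_-+t\,\Delta A'+\frac{iA'_+}{f_+}\Big].$$

The first term of the last expression contributes a purely imaginary quantity to (23). The end term in (23) cancels the oscillating contribution of the remote limit. The two regions give, respectively,

$$\Delta A\,\frac{f'_+KA'_+}{f_+^2}-\frac{A'_+KA'_+}{f_+}\qquad\text{and}\qquad-\Delta A\,\frac{f'_-KA'_-}{f_-^2}+A'_-K\Big(\frac{\Delta A'}{f_-}+\frac{A'_+}{f_+}\Big).$$

Their sum is

$$\delta N=\Delta A\;\Delta\Big[\frac{f'KA'}{f^2}\Big]-\Delta A'\,K\,\Delta\Big[\frac{A'}f\Big]. \tag{24}$$

The bending $\dot{\mathbf p}=-K\mathbf p\,t/\varepsilon$ adds $\Delta[\mathbf pKA'/\varepsilon f^2]$ to the amplitude $\Delta A$ in (14). The radiation factor of the angular trajectory of [1] is therefore replaced by

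$$N=(\Delta A)^2+2\,\Delta A\;\Delta\Big[\frac{\bar{\mathbf v}KA'}{f^2}\Big]-\Delta A'\,K\,\Delta\Big[\frac{A'}f\Big]. \tag{25}$$

For $\omega\sim\varepsilon$ the omitted term (24) is as large as the effect of the gradient which the QO formula retains.

To see that (24) does not vanish, integrate it over photon angles. After integration by parts its integrand becomes $\Delta A\,\Delta[K_{ij}\partial_i\partial_jA/f]$. For $q\ll m$, averaged over the direction of $\mathbf q$, the ratio to the leading term is

$$-\frac{{\rm tr}K}2\;\frac{\int d^2P\,(\nabla_p^2A)^2/f}{\int d^2P\,(\nabla_pA)^2}=-\frac{{\rm tr}K}{\nu m^4}\times\begin{cases}14/5,&\Gamma=m,\\ 8/5,&\text{sum over }\Gamma=P_1,P_2.\end{cases} \tag{26}$$

This also shows that the first bound in (8) is sharp at any fixed $\omega/\varepsilon$. Take $n=0$ and replace the collision by a short pulse of uniform force, which (i) allows. Take a weak, slowly switched periodic potential with a critical point at $\mathbf y=0$, and concentrate $W_{\rm in}$ near that point and near $\mathbf p_-$.

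The derivative of $\lim_{\lambda\to0}\delta N/\lambda$ with respect to the strength of the potential can then be made arbitrarily close to the nonzero value given by (24), in which $K=O(\lambda)$. For a suitable small strength, $|N-N_0|\ge C_0\lambda$ with $C_0>0$ as $\lambda\to0$.

**8.** Finally, take $n=0$ and a field varying little over the formation length. Here we integrate the first-order term over all angles and keep its leading local part, in the usual manner of the constant field approximation. We do not claim the bound (8) for these two further operations.

Let $\Phi=\Gamma(t_2)\Gamma(t_1)e^{-i\int f}$, regarded as a functional of $\mathbf p(t)$. The drift and vertex terms of (15) combine into

$$\delta\Phi=\frac i2\int_{t>t'}dt\,dt'\;\frac{\partial p_i(t)}{\partial\varrho_j(t')}\,\frac{\delta^2\Phi}{\delta p_i(t)\,\delta p_j(t')},\qquad\frac{\partial p_i(t)}{\partial\varrho_j(t')}\simeq-K_{ij}\,(t-t').$$

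After integration over angles, $\Phi$ is invariant under a constant shift of $\mathbf p(t)$. Writing $t-t'$ as the integral over an intermediate time $t_0$, we get

$$\delta\Phi=\frac i2\int_{t_1}^{t_2}dt_0\,K_{ij}\,\frac{\partial^2\Phi}{\partial q_i\partial q_j}\Big|_{\mathbf q=0}, \tag{27}$$

where $\mathbf q$ is an extra kick at $t_0$.

The angle-integrated form of (3) and (14), with its free value subtracted, is the standard expression

$$\frac{dw}{d\omega\,dt}=\frac{\alpha m^2}{\pi\varepsilon^2}{\rm Re}\;i\int_0^\infty\frac{d\tau}\tau\Big[1+\frac{r\,(\mathbf p(t_2)-\mathbf p(t_1))^2}{4m^2}\Big]\exp\Big[-\frac{i\nu}2\int_{t_1}^{t_2}\big(m^2+(\mathbf p-\bar{\mathbf p})^2\big)dt\Big].$$

Here $\tau=t_2-t_1$, $r=\varepsilon/\varepsilon'+\varepsilon'/\varepsilon$, and $\bar{\mathbf p}$ is the mean momentum over the interval. For a constant force and a kick at $t_0=t_1+\xi\tau$,

$$\mathbf p(t_2)-\mathbf p(t_1)=\mathbf F\tau+\mathbf q,\qquad\int(\mathbf p-\bar{\mathbf p})^2dt=\frac{F^2\tau^3}{12}+\xi(1-\xi)\,\tau\,(q^2+\mathbf{Fq}\,\tau).$$

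Put $z=(\nu m^3/F)^{2/3}$, $\tau=2zx/\nu m^2$ and $K_F=\mathbf FK\mathbf F/F^2$. Applying (27) and integrating over $\xi$, we find

$$\begin{aligned}
\delta\frac{dw}{d\omega\,dt}=-\frac{\alpha z}{\pi\varepsilon^2\nu m^2}\,{\rm Re}\int_0^\infty dx\;e^{-i(zx+x^3/3)}\Big\{&{\rm tr}K\Big[\frac r2-\frac i3(zx+rx^3)\Big]\\
&-\frac2{15}K_F\big[5irx^3+zx^4+rx^6\big]\Big\}.
\end{aligned}$$

Each factor $-ix$ differentiates the Airy function ${\rm Ai}(z)$. The final result is

$$\begin{aligned}
\delta\frac{dw}{d\omega\,dt}=-\frac{\alpha z}{\varepsilon^2\nu m^2}\Big\{&\frac{{\rm tr}K}6\big[r\,{\rm Ai}+2(1-r)z\,{\rm Ai}'\big]\\
&+\frac{2K_F}{15}\big[\big((r-1)z^3-r\big){\rm Ai}+(r-2)z\,{\rm Ai}'\big]\Big\}.
\end{aligned} \tag{28}$$

It is to be added to the QO result, including the known corrections for the variation of $\mathbf F$ along the trajectory.

At $z\gg1$ the relative correction is $-\frac2{15}K_F\nu^2m^5/F^3$. This can be checked by tunnelling. For the transverse displacement $s$ of the recoiling electron, with momentum $p_s$, the Hamiltonian is $\nu(p_s^2+m^2)/2-Fs+K_Fs^2/2$. The last term increases the exponent $2\int|p_s|\,ds$ by exactly $\frac2{15}K_F\nu^2m^5/F^3$ at first order.

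For $F\varepsilon\ll m^3$ we have $r=2$ and $\omega=\nu\varepsilon^2$. The integrals of $z^{3/2}{\rm Ai}$, $z^{5/2}{\rm Ai}'$ and $z^{9/2}{\rm Ai}$ over $z>0$ are $(1,-\frac52,\frac{35}4)/2\sqrt3$. The correction to the Larmor power $I=2\alpha\varepsilon^2F^2/3m^4$ is then

$$\frac{\delta I}I=-\frac{\sqrt3}{80}\,\frac{35\,{\rm tr}K+27K_F}{mF}. \tag{29}$$

This quantum correction does not depend on the energy and is odd in the charge. For a planar field with $F/V''=0.5$ Å it is about $-1\%$.

Let us compare these results with earlier statements.

1. In [1] the trajectory formula is asserted to hold for any variation of the field, while [2] disputes its use with the quantum cross section. By Secs. 3 and 4, the eikonal cross section is the correct one, and the prescription is exact in the transversely homogeneous case. By Sec. 7, it fails at first order in transverse gradients.

2. Quasiclassical wave functions were used for this problem by Akhiezer and Shul'ga [8] and by Di Piazza [7]. The latter recovers the QO formula at leading order and indicates how to improve the wave functions. Limitations of the formula were discussed by Artru [9], who stressed the different trajectory of the final electron, and by Raicher et al. [10]. We are not aware of a counterpart of (8) or (28) in this literature.

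3. Corrections of order $1/\gamma$ for an isolated atom, to which the phase $\chi_1$ of [1] belongs, are treated in [11]. They vanish in our limit, whereas $\lambda$ does not decrease with energy. The gradient corrections of [12] concern the variation of the field along the trajectory and are contained in $N_0$.

4. In QCD matter, Barata et al. [13] calculated the soft gluon spectrum at first order in the gradients of the medium. They also found that the transport of a non-radiating parton retains the Boltzmann form at that order. Our result includes finite recoil, an external field, all orders in $Z\alpha$, and a bound on the remainder.

5. Three ideas come from other subjects. Formula (14) is analogous to the dephasing representation of the Loschmidt echo, where the mean Hamiltonian is known to improve the approximation [14]. Displacements given by derivatives of a scattering phase are known in nonlocal kinetic theory and in the scattering of wave packets [15]. Estimating the Wigner equation in $L^2$ is a standard method [16].

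We close with a summary.

* Equations (5)–(7) with $\theta=1$ give the spectral and angular distribution of the radiation one order more accurately than the QO formula. They still involve a single trajectory.
* Both errors are bounded in (8), uniformly in the recoil and with the Coulomb tail of the scattering retained.
* The bounds concern one-photon emission in the high-energy equations (2), at bounded angles and fixed thickness. The constant may grow with the thickness and with $ma_s$. For a density varying on the scale $a_s$, the collision term (10) must be used without expansion.
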